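\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\tS}{\tilde{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Span}{Span}

\title[Borel-regular subgroups]{A short proof of the Popov--Pommerening conjecture for left Borel-regular subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

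\begin{document}

\begin{abstract}
Let $G$ be a reductive group over an algebraically closed field $k$, acting on an affine variety $X$. The Popov--Pommerening conjecture predicts that $k[X]^H$ is finitely generated when $H\subset G$ is observable and normalized by a maximal torus. B\'erczi proved this, over subfields of $\mathbb{C}$, for 1) left or right Borel-regular subgroups of $\SL_n(k)$ and 2) fat Borel-regular subgroups of symplectic and orthogonal groups. We give a short proof of both theorems, valid in every characteristic. It rests on Cramer's rule and one count of matrices of given rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic and $G$ a reductive group over $k$. By a $G$-algebra we mean a commutative $k$-algebra on which $G$ acts rationally by automorphisms. Examples are the coordinate ring of an affine $G$-variety and the homogeneous coordinate ring of a projective variety with a linear action of $G$.

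If a $G$-algebra $A$ is finitely generated then so is $A^G$, by the work of Hilbert, Nagata and Haboush. Nagata's counterexample \cite{nagata} shows that this can fail for the invariants of a subgroup of $G$. It does hold for unipotent radicals of parabolic subgroups, by theorems of Hochschild--Mostow \cite{hm} and Grosshans \cite{G83}, and it is expected to hold much more widely.

\begin{conjecture}[Popov, Pommerening]\label{conj}
If a maximal torus of $G$ normalizes the observable subgroup $H\subset G$, then $k[X]^H$ is finitely generated for all affine $G$-varieties $X$.
\end{conjecture}

The quotient of $H$ by its unipotent radical is reductive, so the essential case is that of a connected unipotent group. Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, with positive roots $R^+$. A closed connected unipotent subgroup of $B$ normalized by $T$ is called \emph{regular}. It is generated by the root subgroups $U_\alpha$ which it contains, and we denote it by $U_S$, where $S\subset R^+$ is the set of these roots. For $\SL_n=\SL_n(k)$ we take $T$ diagonal and $B$ upper triangular, and we identify the root $\alpha_i-\alpha_j$ with the matrix position $(i,j)$. We consider the following classes, in the terminology of \cite{berczi}.

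\begin{enumerate}
\item $U_S\subset \SL_n$ is \textbf{left Borel-regular} if $(i,j)\in S$ implies $(i-1,j)\in S$ for $i>1$, and \textbf{right Borel-regular} if it implies $(i,j+1)\in S$ for $j<n$. The left Borel-regular subgroups are thus the groups
\begin{equation}\label{utheta}
U^\theta=\{h\in \SL_n : he_j-e_j\in \Span(e_1,\ldots,e_{\theta_j}) \text{ for all } j\},
\end{equation}
where $\theta=(\theta_1,\ldots,\theta_n)$ is any sequence of integers with $0\le \theta_j<j$. For instance
\[
U^{0,1,0,3,1}=\begin{array}{|ccccc|}
\hline
1 & \bullet & 0 & \bullet & \bullet\\
  & 1 & 0 & \bullet & 0\\
  &   & 1 & \bullet & 0\\
  &   &   & 1 & 0\\
  &   &   &   & 1\\
\hline
\end{array}
\]

\item For arbitrary $G$, the group $U_S$ is \textbf{Borel-regular} if $B$ normalizes it.

\item Let $G$ have type $B_l$, $C_l$ or $D_l$. Its positive roots are the $\alpha_i\pm\alpha_j$ with $1\le i<j\le l$, together with the $\alpha_i$ in type $B$ and the $2\alpha_i$ in type $C$. A Borel-regular subgroup $U_S$ is \textbf{fat} if $S$ contains every positive root not of the form $\alpha_i-\alpha_j$.
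\end{enumerate}

We give new proofs of the two main results of \cite{berczi}, Theorems 1.2 and 1.3 there, which were stated for $k\subset\mathbb{C}$.

\begin{theorem}\label{main}
Every left or right Borel-regular subgroup $U_S\subset \SL_n$ is a Grosshans subgroup: $A^{U_S}$ is finitely generated for every finitely generated $\SL_n$-algebra $A$. In particular, for any linear action of $\SL_n$ on an affine or projective variety the algebra of $U_S$-invariants is finitely generated, and Conjecture \ref{conj} holds for $U_S$.
\end{theorem}

\begin{theorem}\label{main2}
Let $G$ be reductive of type $B$, $C$ or $D$, for example $\Sp_n(k)$ or $\SO_n(k)$. Every fat Borel-regular subgroup of $G$ is a Grosshans subgroup, and so satisfies Conjecture \ref{conj}.
\end{theorem}

Earlier cases of the conjecture include groups of small rank (Tan \cite{tan}), sets $S$ for which $R^+\setminus S$ is linearly independent (Grosshans \cite{G86}), and classes of subgroups of $\GL_n$ whose invariants were computed by Pommerening \cite{pomm1,pomm2}. According to \cite{berczi}, the Borel-regular subgroups of $\SL_n$, which are the $U^\theta$ with $\theta$ monotone, are treated in the unpublished thesis of A'Campo-Neuen; we have not seen that thesis. B\'erczi proves Theorem \ref{main} by realising $\SL_n/U^\theta$ as an orbit in a sum of exterior powers of $\mathbb{C}^n$ and showing that its boundary has codimension at least two. This takes a long analysis of limits of sequences of triangular matrices, which is then adapted to the symplectic and orthogonal groups in turn.

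We also use codimension two, a method due to Grosshans \cite{G73}. However, we apply it to an orbit of a larger group $\SL_n\times L$, with $L$ reductive. This orbit is open in a variety with explicit equations, so there are no limits to compute. The construction extends the quiver model of Dancer, Kirwan and Swann \cite[\S4]{dks} for the quotient of $\SL_n$ by a maximal unipotent subgroup; up to duality, their model is our case $\theta_j=j-1$. The idea of presenting an orbit closure as a reductive quotient of a variety of chains of linear maps, and counting dimensions there, is that of Kraft and Procesi \cite{kp}. What we add are the equations \eqref{defZ} and the estimate for their solutions in \S\ref{sec:left}.

The paper is organised as follows. In \S\ref{sec:grosshans} we list the standard facts that we need. In \S\ref{sec:construction} we construct the orbit, whose points consist of a chain $\phi$ of linear maps and a solution $w$ of a linear system depending on $\phi$. In \S\ref{sec:left} we attach an integer $|c|>0$ to each degenerate chain. We show that such chains have codimension at least $|c|+1$, while the space of solutions grows by at most $|c|-1$ dimensions. This proves Theorem \ref{main}, and in \S\ref{sec:classical} we deduce Theorem \ref{main2} by passing to a Levi subgroup. Neither theorem needs \S\ref{sec:minors}, where we recover the explicit codimension two embedding of $\SL_n/U^\theta$ found in \cite{berczi}.

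\section{Grosshans subgroups}\label{sec:grosshans}

\begin{definition}
A closed subgroup $H$ of a reductive group $G$ is a \emph{Grosshans subgroup} if $A^H$ is finitely generated for every finitely generated $G$-algebra $A$.
\end{definition}

Some authors also require $H$ to be observable, which is automatic for unipotent groups. We use three classical results. The third is needed only for Theorem \ref{main2}.

\begin{theorem}\label{classical}
Let $G$ be reductive and $A$ a finitely generated $G$-algebra.
\begin{enumerate}
\item[(a)] \textup{(Hilbert, Nagata \cite{nagata}, Haboush \cite{haboush})} $A^G$ is finitely generated.
\item[(b)] \textup{(Transfer principle \cite[Theorem 9.1]{G97})} If $H\subset G$ is a closed subgroup, acting on $k[G]$ by right translation, then $A^H\cong (k[G]^H\otimes A)^G$. Hence, by \textup{(a)}, $H$ is a Grosshans subgroup if $k[G]^H$ is finitely generated.
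\item[(c)] \textup{(\cite{hm,G83})} The unipotent radical of a parabolic subgroup of $G$ is a Grosshans subgroup.
\end{enumerate}
\end{theorem}

The next lemma is the easy half of the codimension two criterion of \cite{G73}.

\begin{lemma}\label{hartogs}
Let $O$ be a smooth irreducible locally closed subvariety of an affine space. If $\dim(\overline{O}\setminus O)\le \dim O-2$, then the algebra $k[O]$ of regular functions on $O$ is finitely generated.
\end{lemma}

\begin{proof}
The normalization $Y\to\overline{O}$ is finite, and is an isomorphism over $O$. So $O$ is an open subset of the normal affine variety $Y$ with complement of codimension at least two, and $k[O]=k[Y]$.
\end{proof}

\section{Construction of an orbit for $\SL_n(k)\times L$}\label{sec:construction}

Let $G=\SL_n$ and let $H=U^\theta$ be as in \eqref{utheta}. For $0\le t\le n$ put
\[
F_t=\Span(e_1,\ldots,e_t),\qquad V_t=k^n/F_t,
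\]
so that $V_0=k^n$ and $V_n=0$. We use $e_{t+1},\ldots,e_n$ as a basis of $V_t$, and write $q_t:V_{t-1}\to V_t$ for the projection.

The matrix of a linear map $f:V_{t-1}\to V_t$ has one more column than it has rows. Its signed maximal minors form a vector $\kappa(f)\in V_{t-1}$, defined by
\begin{equation}\label{cramer}
\xi(\kappa(f))=\det\begin{pmatrix}\xi\\ f\end{pmatrix}\qquad\text{for all row vectors }\xi\in V_{t-1}^*.
\end{equation}
The following properties are immediate from \eqref{cramer}. They include the case $t=n$, where $f=q_n$ has no rows.
\begin{itemize}
\item If $f$ is surjective, then $\kappa(f)$ spans the line $\ker f$.
\item $\kappa(g'fg^{-1})=g\kappa(f)$ for $g\in\SL(V_{t-1})$ and $g'\in\SL(V_t)$.
\item $\kappa(q_t)=e_t$.
\end{itemize}

Consider the vector spaces
\[
\calq=\bigoplus_{t=1}^n\Hom(V_{t-1},V_t),\qquad \calw=\calq\oplus\bigoplus_{j=1}^n V_{\theta_j}.
\]
A point $(\phi,w)\in\calw$ is a chain
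\[
V_0\xrightarrow{\ \phi_1\ }V_1\xrightarrow{\ \phi_2\ }\cdots\xrightarrow{\ \phi_n\ }V_n
\]
together with vectors $w_j\in V_{\theta_j}$. The group
\[
\hG=\prod_{t=0}^n\SL(V_t)=G\times L,\qquad\text{where } L=\prod_{t=1}^n\SL(V_t),
\]
acts on $\calw$ by $\phi_t\mapsto g_t\phi_tg_{t-1}^{-1}$ and $w_j\mapsto g_{\theta_j}w_j$. We need two families of composites,
\[
\pi_t=\phi_t\cdots\phi_1:V_0\to V_t,\qquad
\psi_j=\phi_{j-1}\cdots\phi_{\theta_j+1}:V_{\theta_j}\to V_{j-1},
\]
where an empty composite is the identity. They satisfy
\begin{equation}\label{factor}
\pi_{j-1}=\psi_j\pi_{\theta_j}.
\end{equation}

\begin{definition}
Let $Z\subset\calw$ be the closed subvariety given by
\begin{equation}\label{defZ}
\psi_jw_j=\kappa(\phi_j),\qquad j=1,\ldots,n,
\end{equation}
and let $O\subset Z$ be the open subset on which all the $\phi_t$ are surjective.
\end{definition}

Both sets are $\hG$-stable, and $O$ contains the point $p$ given by $\phi_t=q_t$ and $w_j=e_j$.

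\begin{prop}\label{orbit}
$O$ is the orbit $\hG\cdot p$, and pullback along the map $G\to O$, $g\mapsto g\cdot p$, is an isomorphism $k[O]^L\cong k[G]^H$.
\end{prop}

\begin{proof}
Let $(\phi,w)\in O$. All the $\pi_t$ are surjective, so we can choose $v_j\in V_0$ with $\pi_{\theta_j}v_j=w_j$. By \eqref{factor} and \eqref{defZ} we have $\pi_{j-1}v_j=\kappa(\phi_j)$, and hence $\pi_jv_j=0$. Define linear maps $g_t:V_t\to V_t$ by $g_te_j=\pi_tv_j$ for $j>t$. Then
\[
\phi_tg_{t-1}=g_tq_t,\qquad g_{\theta_j}e_j=w_j,\qquad g_{t-1}e_t=\kappa(\phi_t).
\]
Choose $\xi\in V_{t-1}^*$ with $\xi(\kappa(\phi_t))=1$. The first and third equations give
\[
\begin{pmatrix}\xi\\ \phi_t\end{pmatrix}g_{t-1}=\begin{pmatrix}1&*\\0&g_t\end{pmatrix},
\]
so $\det g_{t-1}=\det g_t$ by \eqref{cramer}. For $t=n$ this says that $\det g_{n-1}=1$. Thus $(g_t)\in\hG$, and $(g_t)\cdot p=(\phi,w)$. This proves that $O=\hG\cdot p$.

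On the open set where a chosen maximal minor of each $\pi_t$ is nonzero, the $\pi_t$ have right inverses which are regular functions of $\phi$. There the $v_j$, and hence the $g_t$, can be taken to be regular functions of $(\phi,w)$. So the orbit map $\hG\to O$ has Zariski local sections, and therefore $k[O]=k[\hG]^{\hH}$, where $\hH$ is the stabiliser of $p$.

The conditions $g_tq_t=q_tg_{t-1}$ say that $g_0$ preserves each $F_t$ and induces $g_t$ on $V_t$. Given this, the conditions $g_{\theta_j}e_j=e_j$ say that $g_0e_j-e_j\in F_{\theta_j}$. Hence the image of $\hH$ under the projection $\hG\to G$ is $H$. The functions on $G\times L$ invariant under left translation by $L$ are the functions on $G$, so $k[O]^L=k[G]^H$.
\end{proof}

\section{Left Borel-regular subgroups of $\SL_n(k)$}\label{sec:left}

We estimate $\dim(Z\setminus O)$ using the projection $Z\to\calq$. The \emph{type} of a chain $\phi\in\calq$ is the sequence
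\[
c=(c_0,\ldots,c_n),\qquad c_t=\dim\coker\pi_t.
\]
Note that $c_0=c_n=0$, and that $c=0$ exactly when all the $\phi_t$ are surjective. Put $|c|=\sum_tc_t$. Only finitely many types occur, and the chains of type $c$ form a locally closed subset $\calq_c\subset\calq$. The set $\calq_0$ is open, and its preimage in $Z$ is $O$.

\begin{lemma}\label{base}
For every type $c\neq0$ we have $\dim\calq_c\le\dim\calq-|c|-1$.
\end{lemma}

\begin{proof}
Choose $\phi_1,\ldots,\phi_n$ one after another. Once $\phi_1,\ldots,\phi_{t-1}$ are fixed, so is the space $I=\im\pi_{t-1}$, of dimension $n-t+1-c_{t-1}$. The condition on $\phi_t$ is that $\phi_t|_I:I\to V_t$ has rank $n-t-c_t$. Its cokernel then has dimension $c_t$, and its kernel has dimension $1+c_t-c_{t-1}$. The codimension of the set of linear maps of given rank is the product of these two dimensions, and restriction to $I$ is a linear surjection $\Hom(V_{t-1},V_t)\to\Hom(I,V_t)$. Summing over $t$ and using $c_0=c_n=0$, we get
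\[
\dim\calq-\dim\calq_c=\sum_{t=1}^nc_t(1+c_t-c_{t-1})=|c|+\frac12\sum_{t=1}^n(c_t-c_{t-1})^2>|c|.\qedhere
\]
\end{proof}

Put $d=\sum_j(\dim V_{\theta_j}-\dim V_{j-1})$.

\begin{lemma}\label{fibre}
The fibre of $Z\to\calq$ over a chain $\phi$ of type $c$ has dimension $d$ if $c=0$. If $c\ne0$, it is empty or has dimension at most $d+|c|-1$.
\end{lemma}

\begin{proof}
For fixed $\phi$, \eqref{defZ} is a system of linear equations in $w$. If it is solvable, its solutions form a translate of $\bigoplus_j\ker\psi_j$, which has dimension $d+\sum_j\dim\coker\psi_j$. By \eqref{factor} we have $\im\psi_j\supset\im\pi_{j-1}$, so
\begin{equation}\label{ineq}
\dim\coker\psi_j\le c_{j-1}.
\end{equation}
If $c=0$, all the $\psi_j$ are surjective and the first claim follows.

Suppose that $c\neq0$ and that the system has a solution $w$. It is enough to show that \eqref{ineq} is strict for one $j$. Since $c_n=0$, there is a $j$ with $c_{j-1}>0$ and $c_j=0$. Then $\phi_j$ maps $\im\pi_{j-1}$ onto $V_j$, so
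\[
V_{j-1}=\im\pi_{j-1}+\ker\phi_j,
\]
and $\ker\phi_j$ is spanned by $\kappa(\phi_j)=\psi_jw_j$. Both summands lie in $\im\psi_j$. Hence $\dim\coker\psi_j=0<c_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $U_S=H=U^\theta$. By Lemmas \ref{base} and \ref{fibre}, $\dim O=\dim\calq+d$, and for $c\neq0$ the part of $Z$ lying over $\calq_c$ has dimension at most
\[
(\dim\calq-|c|-1)+(d+|c|-1)=\dim O-2.
\]
Thus
\begin{equation}\label{codim}
\dim(Z\setminus O)\le\dim O-2.
\end{equation}
As an orbit of the connected group $\hG$, the variety $O$ is smooth and irreducible. Its closure lies in $Z$, so $k[O]$ is finitely generated by Lemma \ref{hartogs}. The reductive group $L$ acts rationally on $k[O]\subset k[\hG]$. Hence $k[G]^H\cong k[O]^L$ is finitely generated by Theorem \ref{classical}(a), and $H$ is a Grosshans subgroup by Theorem \ref{classical}(b).

Now let $\sigma$ be the permutation matrix which reverses the basis. The automorphism $g\mapsto \sigma(g^{\mathsf T})^{-1}\sigma^{-1}$ of $\SL_n$ takes the root subgroup at $(i,j)$ to the one at $(n+1-j,n+1-i)$. It therefore takes right Borel-regular subgroups to left Borel-regular ones, and automorphisms preserve the Grosshans property.
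\end{proof}

\begin{ex}
Let $n=3$ and $\theta=(0,0,1)$, so that $H$ is the root subgroup at $(1,3)$. After eliminating $w_1=\kappa(\phi_1)$, a point of $Z$ consists of a $2\times3$ matrix $\phi_1$, a $1\times2$ matrix $\phi_2$, and vectors $w_2\in k^3$ and $w_3\in k^2$ with
\[
\phi_1w_2=\kappa(\phi_2),\qquad \phi_2w_3=1.
\]
Here $\dim O=10$. At a point of $Z\setminus O$ we have $\phi_1=\kappa(\phi_2)\eta$ for a row vector $\eta$ with $\eta w_2=1$. The pairs $(\eta,w_2)$ and $(\phi_2,w_3)$ depend on $5$ and $3$ parameters, so equality holds in \eqref{codim}.
\end{ex}

\section{Fat Borel-regular subgroups of classical groups}\label{sec:classical}

Here it suffices to take invariants in two stages.

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume that $G$ is connected. Let $P\supset B$ be the parabolic subgroup whose Levi factor has the roots $\alpha_i-\alpha_j$, $i\ne j$, and let $N$ be its unipotent radical. The roots of $N$ are the remaining positive roots, so fatness means that $N\subset U_S$. The Levi factor has type $A_{l-1}$. The simply connected cover of its derived group gives a homomorphism $\iota:\SL_l\to P$ which maps the root subgroup at $(i,j)$ onto $U_{\alpha_i-\alpha_j}$.

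Put $S'=\{(i,j):\alpha_i-\alpha_j\in S\}$. For $1<i<j$ the commutator of the root subgroups at $(i-1,i)$ and $(i,j)$ is the root subgroup at $(i-1,j)$. Since $B$ normalizes $U_S$, it follows that $(i,j)\in S'$ implies $(i-1,j)\in S'$. So $U_{S'}\subset\SL_l$ is left Borel-regular, and $U_S$ is generated by $N$ and $\iota(U_{S'})$.

Let $A$ be a finitely generated $G$-algebra. By Theorem \ref{classical}(c), $A^N$ is finitely generated. As $P$ normalizes $N$, it is an $\SL_l$-algebra through $\iota$. Hence
\[
A^{U_S}=(A^N)^{U_{S'}}
\]
is finitely generated by Theorem \ref{main}.
\end{proof}

\section{A remark on invariant minors}\label{sec:minors}

Both theorems are now proved. We finish by showing that the explicit embedding of $G/H=\SL_n/U^\theta$ used in \cite{berczi} can also be obtained from $Z$. Let $\tS$ be the family of nonempty sets $J\subset\{1,\ldots,n\}$ which contain $\{1,\ldots,\theta_j\}$ for every $j\in J$, and put
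\[
p_{\tS}=\bigoplus_{J\in\tS}\wedge_{j\in J}e_j\in\bigoplus_{J\in\tS}\wedge^{|J|}k^n.
\]
The group $H$ fixes this point. The summands with $J=\{1,\ldots,t\}$ and $J=\{1,\ldots,\theta_j,j\}$ show that $H$ is its full stabiliser.

\begin{prop}
Suppose that $k$ has characteristic zero. Then $k[G]^H$ is generated by the minors whose column set belongs to $\tS$. The closure of $G\cdot p_{\tS}$ is normal, and the boundary of this orbit has codimension at least two in it.
\end{prop}

\begin{proof}
The system \eqref{defZ} has $\sum_j\dim V_{j-1}=\dim\calw-\dim O$ scalar equations, so by \eqref{codim} the scheme it defines is a complete intersection. This scheme is smooth along $O$, where the $\psi_j$ are surjective. By \eqref{codim} and Serre's criterion \cite[Theorem 23.8]{matsumura} it is normal, and $k[Z]=k[O]$. Since $L$ is linearly reductive, the map $k[\calw]^L\to k[O]^L\cong k[G]^H$ is surjective.

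Let $M_t$ be the matrix with $n-t$ rows whose columns are those of $\pi_t$ together with the vectors $\phi_t\cdots\phi_{\theta_j+1}w_j$ for $\theta_j\le t$. We claim that, for $0\le t<n$, the invariants of $\SL(V_1)\times\cdots\times\SL(V_t)$ in $k[\calw]$ are generated by
\begin{itemize}
\item the maximal minors of $M_0,\ldots,M_t$, and
\item the entries of $M_{t+1}$, of the $\phi_s$ with $s>t+1$, and of the $w_j$ with $\theta_j>t+1$.
\end{itemize}
For $t=0$ this list contains all the coordinates of $\calw$ up to sign, because $\pi_0$ is the identity. In passing from $t-1$ to $t$, the group $\SL(V_t)$ acts on the columns of $M_t$ as vectors and on the rows of $\phi_{t+1}$ as covectors, and it fixes the other generators. By the first fundamental theorem \cite{weyl}, the invariants of a special linear group on vectors and covectors are generated by the determinants of vectors, the determinants of covectors, and the pairings. Here there are too few covectors to form a determinant, so we get the maximal minors of $M_t$ and the entries of $\phi_{t+1}M_t$. The latter matrix and the $w_j$ with $\theta_j=t+1$ make up $M_{t+1}$. Taking invariants preserves surjections, so the claim follows by induction. In particular the maximal minors of $M_0,\ldots,M_{n-1}$ generate $k[\calw]^L$.

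At the point $g\cdot p$, where $g\in G$, the columns of $M_t$ are the classes in $V_t$ of the vectors $g^{-1}e_i$ and of the $e_j$ with $\theta_j\le t$. (For $t=0$ this holds after multiplying $M_0$ by $g^{-1}$, which does not change its maximal minors.) Since $\det g=1$, each maximal minor of $M_t$ therefore has the form
\[
\det(ge_1,\ldots,ge_t,x_1,\ldots,x_{n-t}),
\]
where each $x_r$ is either some $e_i$ or some $ge_j$ with $\theta_j\le t$. This is a constant or, up to sign, a minor of $g$ with column set in $\tS$. Conversely, these minors are the coordinates of $g\cdot p_{\tS}$, so they are $H$-invariant. This proves the first assertion.

It follows that $Y=\overline{G\cdot p_{\tS}}$ has coordinate ring $k[Y]=k[G]^H=k[G\cdot p_{\tS}]$, which is normal. Suppose that the boundary contained a prime divisor $D$. By the approximation theorem for Krull rings \cite[Theorem 12.6]{matsumura}, some rational function on $Y$ would have a pole along $D$ and along no other prime divisor. It would be regular on the orbit but not on $Y$, a contradiction.
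\end{proof}

\end{document}
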